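\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Superspecial primes for QM abelian surfaces via genus theory}
\author{Claude}
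\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Baba and Granath, Chen proves that a genus $2$ Jacobian with quaternionic multiplication of discriminant $6$ has infinitely many superspecial primes, provided that its field of moduli has a real embedding and that further conditions hold at $2$, $3$ and $\infty$. We give a short proof that needs only the real embedding. It applies quadratic reciprocity over the field generated by one CM value, chosen so that the relevant quadratic extension is unramified at every finite place.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

By theorems of Elkies \cite{Elk87,Elk89}, an elliptic curve over a number field with a real place is supersingular at infinitely many primes. Sadykov \cite{Sad04} and Baba and Granath \cite{BG08b} carried his method over to abelian surfaces with quaternionic multiplication (QM) of discriminant $6$. Chen \cite{Che25} then treated such surfaces when the field of moduli has a real embedding, under conditions at the primes $2$ and $3$, where the Shimura curve has bad reduction. Two recent papers apply the method to other curves. Chen \cite{Che26} considers quaternion algebras over totally real fields that are split at all finite places, and Nguyen \cite{Ngu26} considers rational points of $X_0^+(2)$, with no condition at $2$.

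\subsection{The main result}

The theorem to be reproved is the following. Here $j$ is the arithmetic $j$-function of \cite{BG08a}.

\begin{theorem}[{\cite[Theorem 1.2]{Che25}}]\label{thm:chen}
Suppose that the Jacobian of a genus $2$ curve $C$ has QM by a maximal order of discriminant $6$, and that the field of moduli $L$ of $C$ is a number field with a real embedding. Put $j_0=j(C)$, and write $\Nm_{L/\bQ}(j_0)=n/d$ with integers $n$ and $d>0$ such that $(n,d,6)=1$. The Jacobian has infinitely many superspecial primes in each of the following cases:
\begin{enumerate}
\item $v_\fp(j_0)\le0$ for all $\fp\mid6$, and either $[L:\bQ]+v_3(d\Nm_{L/\bQ}(27j_0+16))$ is odd or some conjugate of $j_0$ lies in $(-\frac{16}{27},0)$;
\item $v_\fp(j_0)\ge0$ for all $\fp\mid2$, $v_\fp(j_0)\le0$ for all $\fp\mid3$, and some conjugate of $j_0$ lies in $(0,\infty)$;
\item $v_\fp(j_0)\ge0$ for all $\fp\mid6$, $[L:\bQ]$ is even, and some conjugate of $j_0$ lies in $(-\infty,-\frac{16}{27})\cup(0,\infty)$.
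\end{enumerate}
\end{theorem}

Our argument never uses conditions (1)--(3), so it proves more.

\begin{theorem}\label{thm:main}
Suppose that the Jacobian of a genus $2$ curve $C$ has QM by a maximal order of discriminant $6$, and that the field of moduli $L$ of $C$ is a number field with a real embedding. Then the Jacobian has infinitely many superspecial primes.
\end{theorem}

The outline is that of Elkies. Let $f$ be the minimal polynomial of the coordinate of $C$ on the Shimura curve, and let $b$ be the coordinate of a point with CM by an imaginary quadratic field $K$. A sign at infinity and a reciprocity law produce a prime that divides $f(b)$ and does not split in $K$. In \cite{Che25} reciprocity is applied over $\bQ$, which requires knowing the class polynomial of $b$ modulo $2$, $3$ and an auxiliary prime $l$. This takes the \v{C}erednik--Drinfeld uniformization, an intersection formula for Heegner divisors, and Sadykov's pairing of the roots modulo $l$. The real roots are then positioned by Hecke's equidistribution theorem, and each of the three cases has its own computation of Jacobi symbols.

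We apply reciprocity over $F=\bQ(b)$ instead. We keep $K=\bQ(\sqrt D)$ fixed and put $l$ into the conductor of $b$. When $F$ has a real place, genus theory gives
\[
F(\sqrt D)=F(\sqrt{-l}).
\]
This extension of $F$ is unramified at every finite place, because $D$ and $-l$ are coprime discriminants. A congruence on $l$ makes it split above any given finite set of primes, including $2$ and $3$. So no class polynomial has to be reduced modulo any prime, and the bad fibers play no role. The sign at infinity comes from the density of the orbits of an irrational rotation, and the only analytic input is Dirichlet's theorem.

Several ingredients have precedents. The unramified extension attached to two coprime negative discriminants is classical, and it is central in \cite{GZ85}. Real CM points are moved along a geodesic by elements of a real quadratic field in \cite{Sad04}. The parity statement in Lemma~\ref{lem:genus} takes the place of the control of leading coefficients in \cite[Lemma 4]{BG08b}. Both \cite{Che26} and \cite{Ngu26} use Hilbert reciprocity, over the base field and together with a pairing of CM points at the auxiliary prime. The fixed points of complex conjugation in a Hecke orbit, and the asymmetry of a sign function, are used in \cite{Che26} in a way related to Lemma~\ref{lem:sign}. The observation that some $2$-adic roots of a class polynomial contribute only norms appears in \cite{Ngu26}. No result of \cite{Sad04,BG08b,Che25,Che26,Ngu26} is used below.

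\subsection{Notation and conventions}\label{sec:notation}

We write $B$ for the quaternion algebra over $\bQ$ of discriminant $6$, $\Lambda$ for a maximal order, $\Lambda^1$ for its norm one group, and $N$ for its normalizer in $B^\times$. Every element of $N$ is a rational multiple of an element of $\Lambda$ whose reduced norm divides $6$. An isomorphism $B\otimes\bR\simeq M_2(\bR)$ makes $B^\times$ act by isometries on the upper half plane $\cH$, where an element $\gamma$ of negative norm acts by $\tau\mapsto\gamma\bar\tau$. Superspecial reduction is meant over the algebraic closure of the residue field, so the choice of a field of definition is immaterial.

Throughout, $D\in\{-51,-52,-19\}$, $K=\bQ(\sqrt D)$, and $l$ is a prime with
\[
l\equiv-1\pmod{24\cdot13\cdot17\cdot19}.
\]
Thus $l$ is inert in $K$, and $2$ and $3$ are squares modulo $l$. If $D=-19$, then $K$ has class number $1$, and $2$ and $3$ are inert. Otherwise $K$ has class number $2$, one of $2,3$ is inert, and the other is the square of a nonprincipal prime $\fr$.

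\section{Preliminaries}

This section collects the standard facts that we need.

\subsection{The Shimura modular curves}

Let $V_6$ be the canonical model over $\bQ$ of $\Lambda^1\backslash\cH$, and let $E_6$ be its quotient by the Atkin--Lehner group. The curve $E_6$ parametrizes principally polarized abelian surfaces with QM by $\Lambda$, and it maps over $\bQ$ to the coarse moduli scheme $\cA_2$; see \cite{Rot04,BG08a}.

For a power $n>1$ of $l$, put $\Lambda(n)=\{\alpha\in\Lambda : \nrd\alpha=n,\ \alpha\notin l\Lambda\}$. The Hecke correspondence of cyclic $n$-isogenies on $E_6$,
\[
T_n[\tau]=\sum_{\alpha\in\Lambda^1\backslash\Lambda(n)}[\alpha\tau],
\]
is defined over $\bQ$ \cite[\S2.3]{Elk98}.

\subsection{CM points}

A point $\tau\in\cH$ is a CM point if it is fixed by the multiplicative group of an imaginary quadratic subfield of $B$. We then say that $\tau$ and its images on $V_6$ and $E_6$ have CM by the intersection of that field with $\Lambda$. The points with CM by a given order form a Galois stable set. The corresponding surfaces are isogenous to the square of an elliptic curve with CM by the same field. By Deuring's theorem \cite[Ch.~13, Theorem 12]{Lan87}, their reduction, which is potentially good everywhere, is supersingular above every prime that does not split in that field.

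\begin{lemma}[Shimura reciprocity \cite{Shi67}; see also {\cite[\S5]{GR06}}]\label{lem:shimura}
Let $P\in V_6(\bC)$ have CM by an order $\cO\subset K$ of conductor prime to $6$, and let $Q$ be its image on $E_6$. Then $K(P)$ is the ring class field $H_\cO$, and the subgroup $\Gal(H_\cO/K(Q))$ of $\Gal(H_\cO/K)=\Pic(\cO)$ is generated by the primes above $2$ and $3$.
\end{lemma}

Indeed, $V_6(\bC)$ and $E_6(\bC)$ are the quotients of $B^\times\backslash\bigl((\bC-\bR)\times\widehat B^\times\bigr)$ by $\widehat\Lambda^\times$ and by $\widehat\Lambda^\times B_2^\times B_3^\times$. The Artin symbol of $x\in\widehat K^\times$ sends $[\tau,1]$ to $[\tau,x^{\pm1}]$, the sign depending on conventions. So the stabilizers of $P$ and $Q$ are $K^\times\widehat\cO^\times$ and $K^\times\widehat\cO^\times K_2^\times K_3^\times$.

\begin{lemma}[{\cite[Table 1]{Elk98}}]\label{lem:rational}
For $D\in\{-51,-52,-19\}$, the curve $E_6$ has exactly one point with CM by $\cO_K$, and this point is rational.
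\end{lemma}

The reason is that $\Pic(\cO_K)$ acts transitively on these points \cite[\S5]{GR06} and is generated by the primes above $2$ and $3$, which act trivially.

\subsection{The coordinate function}\label{sec:coord}

We use Elkies' coordinate $t=1+\frac{27}{16}j$, an isomorphism $E_6\to\bP^1$ over $\bQ$, and we also regard it as a function on $\cH$. It has the following properties \cite[\S\S2.2, 3.1, 3.2]{Elk98}.
\begin{enumerate}
\item[(a)] The function field of $V_6$ is $\bQ(\sqrt{-t},\sqrt{3(t-1)})$. In particular, $-t$ is a square in it.
\item[(b)] For $\gamma\in N$, the value $t(\gamma\tau)$ is $t(\tau)$ if $\nrd\gamma>0$ and $\overline{t(\tau)}$ if $\nrd\gamma<0$.
\item[(c)] The group $N/\bQ^\times$ is generated by the reflections in the sides of a $(2,4,6)$ triangle, whose boundary $t$ maps homeomorphically onto $\bP^1(\bR)$. The vertices are CM points with $t=0,1,\infty$. The rotations about them are generated by elements $\sqrt{-6}$, $1+\sqrt{-1}$, $\frac12(3+\sqrt{-3})$ of $\Lambda$, of norms $6,2,3$ respectively.
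\end{enumerate}

\begin{lemma}\label{lem:reduction}
There is an integer $M_0\geq1$ with the following property. Let $\fP$ be a prime of $\overline\bQ$ above a prime $p\nmid M_0$ that does not split in $K$. Let $x,y\in\overline\bQ$ be $\fP$-integral and congruent modulo $\fP$. Suppose that the surface with coordinate $t=x$ has good reduction at $\fP$, and that the point $t=y$ has CM by an order in $K$. Then this reduction is superspecial.
\end{lemma}

\begin{proof}
For some multiple $M_0$ of $6$, the morphism from the $t$-line to $\cA_2$ extends over $\bZ[1/M_0]$. As $\cA_2$ is separated, the reductions of the two surfaces have the same moduli point. They are therefore isomorphic, and supersingular by Deuring's theorem. Since $\Lambda\otimes\bZ_p\simeq M_2(\bZ_p)$, their $p$-divisible group is the square of a supersingular group of height $2$. So the $a$-number is $2$, and they are superspecial \cite{Oor75}.
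\end{proof}

\section{CM points of prime power conductor}

We prove two lemmas on CM points whose conductor is a power of $l$. The first serves for the finite places and the second for the real places.

\subsection{Fields of definition}

\begin{lemma}\label{lem:genus}
Let $b$ be the $t$-coordinate of a point with CM by an order $\cO\subset K$ of conductor $l^a$, where $a\geq1$. Then $\sqrt{-l}\in K(b)$, and $b$ has even valuation at every prime of $K(b)$.
\end{lemma}

\begin{proof}
The Artin symbol of $K(\sqrt{-l})/K$ sends an ideal $\mathfrak a$ prime to $l$ to $\left(\frac{\Nm\mathfrak a}{l}\right)$. Every element of $\cO$ is congruent to a rational integer modulo $l\cO_K$, so this symbol factors through $\Pic(\cO)$. It is trivial on the primes above $2$ and $3$, since $2$ and $3$ are squares modulo $l$. By Lemma~\ref{lem:shimura}, $\sqrt{-l}\in K(b)$.

By the same lemma and \S\ref{sec:notation}, $\Gal(H_\cO/K(b))$ is either trivial or of order $2$ and generated by $\fr$. As $\fr$ is not principal in $\cO_K$, this group acts faithfully on the Hilbert class field of $K$. Hence $H_\cO$ is the compositum of that field with $K(b)$, and $H_\cO/K(b)$ is unramified. Finally, $b\neq0,\infty$ because $K$ is not the CM field of a vertex, and $-b$ is a square in $H_\cO$ by \S\ref{sec:coord}(a).
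\end{proof}

\subsection{Real points}

\begin{lemma}\label{lem:sign}
Let $f\in\bQ[X]$ be irreducible with a real root, and suppose that no root of $f$ is the $t$-coordinate of a CM point. Then for some $D\in\{-51,-52,-19\}$ there is a number $b$ as in Lemma~\ref{lem:genus} with $\Nm_{\bQ(b)/\bQ}f(b)<0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a rational CM point.}
Choose a side of the triangle whose interior contains a zero of $f\circ t$, and let $g$ be the complete geodesic containing this side. Represent the reflection in $g$ by $c\in\Lambda\cap N$ of norm dividing $6$. A reflection has trace zero and negative norm, and $B$ is a division algebra, so $c^2\in\{2,3,6\}$. The product of the reflections in two sides generates the rotations about their common vertex. Comparing norms modulo squares in \S\ref{sec:coord}(c) gives the values of $c^2$ in the table below.

Let $e\in\Lambda\cap N$ be the half-turn $\sqrt{-3}$ about the vertex $t=\infty$ in the first row, and the half-turn $\sqrt{-1}$ about the vertex $t=1$ in the other two. Define $\beta\in\bZ[c]$ by the table.
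\[
\begin{array}{|c|c|c|c|c|c|}
\hline
t(\text{side}) & c^2 & e^2 & \beta & \nrd\beta & D\\
\hline
(-\infty,0) & 2 & -3 & 5+2c & 17 & -51\\
(0,1) & 3 & -1 & 4+c & 13 & -52\\
(1,\infty) & 6 & -1 & 5+c & 19 & -19\\
\hline
\end{array}
\]
The ring $\bZ[c]$ is the maximal order of the real quadratic field $k=\bQ(c)$. By diagonalizing $c$ over $\bR$, one sees that an element $\gamma\in k$ of positive norm translates $g$ by $\lambda(\gamma)=\log(\gamma/\bar\gamma)$, for a fixed embedding $k\subset\bR$ and a suitable orientation of $g$. So $\delta=\beta e$ reverses $g$, and it fixes a point $\tau_0\in g$.

The product $ce$ is a reflection. Thus $c$, $e$ and $ce$ have trace zero, which gives $ec=-ce$. Therefore $\delta^2=\nrd(\beta)e^2$ is $-51$, $-13$ or $-19$, and we identify $\bQ(\delta)$ with $K$. The order $K\cap\Lambda$ contains $\delta$. It is also maximal at $2$, because $\Lambda\otimes\bZ_2$ contains every integral element of $B_2$. So it is $\cO_K$, and $t(\tau_0)\in\bQ$ by Lemma~\ref{lem:rational}.

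\smallskip
\emph{Step 2: two translates with opposite signs.}
Identify $g$ with $\bR$ by arc length from $\tau_0$, so that $\delta$ acts by $u\mapsto-u$. Fix a unit $\varepsilon\neq\pm1$ of norm $1$ in $\bZ[c]$. If $\gamma\in k$ has positive norm and generates a positive power of a split prime, then no nonzero power of $\gamma/\bar\gamma$ is a unit. Hence
\begin{equation}\label{eq:irrational}
\lambda(\gamma)/\lambda(\varepsilon)\notin\bQ.
\end{equation}
This applies to $\beta$, whose norm is a prime unramified in $k$.

By \S\ref{sec:coord}(b), the function $s(u)=\sgn f(t(u))\in\{\pm1\}$ is defined on $g$ outside a discrete set, and it is invariant under $e$ and $\varepsilon$. Its sign changes form a discrete set, which is nonempty by the choice of $g$, since the roots of $f$ are simple. If $s$ were invariant under $\delta$, this set would be stable under $\beta=\delta e^{-1}$ and $\varepsilon$. That is impossible, because these generate a dense group of translations by \eqref{eq:irrational}. Hence
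\[
U=\{u : s(u)s(-u)=-1\}
\]
is nonempty. It is open and stable under translation by $\lambda(\varepsilon)$.

The prime $l$ splits in $k$. Let $\pi\in\bZ[c]$ have positive norm and generate a positive power of one prime above $l$. By \eqref{eq:irrational}, the positive multiples of $\lambda(\pi)$ are dense modulo $\lambda(\varepsilon)$. Replacing $\pi$ by a power, we may assume that $\lambda(\pi)\in U$, that is,
\begin{equation}\label{eq:opposite}
f(t(\pi\tau_0))\,f(t(\bar\pi\tau_0))<0.
\end{equation}
Put $n=\nrd\pi$. Then $\pi$ and $\bar\pi$ lie in $\Lambda(n)$. Their cosets under $\Lambda^1$ are distinct, as $\pi/\bar\pi$ is not a unit.

\smallskip
\emph{Step 3: the product over a Hecke orbit.}
Identify $\Lambda\otimes\bZ_l$ with $M_2(\bZ_l)$. For $\alpha\in\Lambda(n)$, the point $\alpha\tau_0$ has CM by an order isomorphic to $K\cap\alpha^{-1}\Lambda\alpha$, which is maximal away from $l$. Since $l$ is inert in $K$, the only lattices in $\bQ_l^2$ stable under $\cO_K$ are the $l^i\bZ_l^2$, and $\alpha^{-1}\bZ_l^2$ is not among them. So the conductor is a positive power of $l$. In particular, every factor of
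\[
R=\prod_{\alpha\in\Lambda^1\backslash\Lambda(n)}f(t(\alpha\tau_0))
\]
is finite and nonzero.

As $c$ fixes $\tau_0$, the involution $\alpha\mapsto c\alpha c^{-1}$ of the cosets replaces each factor by its complex conjugate. Thus only the fixed cosets affect the sign of $R$. A coset $\Lambda^1\alpha$ is determined by the lattice $\alpha^{-1}\bZ_l^2$, or equivalently by the kernel of $\alpha$ on $(\bZ/n\bZ)^2$. This kernel is a free direct summand of rank one, and it is stable under $c$ if the coset is fixed. In a suitable basis $c$ is $\operatorname{diag}(r,-r)$ with $2r\in(\bZ/n\bZ)^\times$, so it preserves exactly two such summands. The fixed cosets are therefore those of $\pi$ and $\bar\pi$, and \eqref{eq:opposite} gives $R<0$.

The divisor $T_n[\tau_0]$ is defined over $\bQ$, because $t(\tau_0)\in\bQ$. Grouping its points into Galois orbits writes $R$ as a product of norms $\Nm_{\bQ(b)/\bQ}f(b)$ with $b=t(\alpha\tau_0)$. One of them is negative.
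\end{proof}

\section{Proof of main theorem}

Let $A$ be the Jacobian of a model of $C$ over a number field containing $L$. If the geometric endomorphism ring of $A$ is larger than $\Lambda$, then $A$ is geometrically isogenous to the square of a CM elliptic curve. In that case Deuring's theorem gives infinitely many supersingular primes, and those not above $6$ are superspecial as in the proof of Lemma~\ref{lem:reduction}.

So assume that $A$ gives a non-CM point of $E_6$. Let $t_0=1+\frac{27}{16}j(C)\in L$, and let $f$ be the monic minimal polynomial of $t_0$ over $\bQ$. It has a real root, and none of its roots is the coordinate of a CM point. Let $M$ be any positive multiple of $24\cdot13\cdot17\cdot19\cdot M_0$ such that $f$ has coefficients in $\bZ[1/M]$ and $A$ has good reduction away from $M$. It suffices to find a superspecial prime not dividing $M$.

By Dirichlet's theorem, choose a prime $l\equiv-1\pmod M$. Every prime dividing $M$ splits in $\bQ(\sqrt{-l})$. Take $D$ and $b$ from Lemma~\ref{lem:sign}, and put $F=\bQ(b)$. Since $\Nm_{F/\bQ}f(b)<0$, the field $F$ has a real place, so it contains neither $\sqrt D$ nor $\sqrt{-l}$. By Lemma~\ref{lem:genus},
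\[
K(b)=F(\sqrt D)=F(\sqrt{-l}).
\]
The discriminants $D$ and $-l$ are coprime, so $K(b)/F$ is unramified at every finite place.

Consider the Hilbert symbols $(D,f(b))_v$ at the places $v$ of $F$. Their product over the infinite places is $\sgn\Nm_{F/\bQ}f(b)=-1$. By Hilbert reciprocity, the symbol is $-1$ at some finite prime $\fq$. As $\fq$ is unramified in $K(b)$, this means that
\[
\fq\text{ is inert in }K(b)\quad\text{and}\quad v_\fq(f(b))\text{ is odd}.
\]
The rational prime $p$ below $\fq$ then splits neither in $K$ nor in $\bQ(\sqrt{-l})$. In particular, $p\nmid M$.

Since $K(b)/F$ is unramified, Lemma~\ref{lem:genus} shows that $v_\fq(b)$ is even. If it were negative, then $v_\fq(f(b))=\deg(f)\,v_\fq(b)$ would be even. So $b$ is $\fq$-integral and $v_\fq(f(b))>0$. Thus $b$ is congruent to a root of $f$ modulo a prime of $\overline\bQ$ above $p$. Applying a Galois automorphism, we find that $t_0$ is congruent to a conjugate of $b$ modulo a prime $\fP$ above $p$. By Lemma~\ref{lem:reduction}, the reduction of $A$ at $\fP$ is superspecial. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:chen}. \qed

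\begin{rem}
For non-CM $A$, the proof gives infinitely many superspecial primes whose residue characteristics are inert in a fixed imaginary quadratic field. One may take $\bQ(\sqrt{-51})$, $\bQ(\sqrt{-13})$ or $\bQ(\sqrt{-19})$ when $j(C)$ has a conjugate in $(-\infty,-\frac{16}{27})$, $(-\frac{16}{27},0)$ or $(0,\infty)$ respectively. The method does need the real embedding: if $f$ has no real root, then $\Nm_{\bQ(b)/\bQ}f(b)$ is never negative.
\end{rem}

\end{document}
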